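# Exact Three-Party Coherence Restrictions for Partially Coherent Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-party coherences of a pure field with three degrees of freedom obey tetrahedral inequalities. We determine what replaces them for partially coherent fields, or equivalently for mixed quantum states. The coherences are the largest eigenvalues of three overlapping two-party coherence matrices. For every coherence rank $k$, with unrestricted numbers of modes, we find the closure of their joint range exactly. It is described by one explicit inequality, which is the tetrahedral one at $k=1$. For every $k\ge2$ the tetrahedral bound 1 fails and the best constant is $7/6$, already reached by three qubits. A polygon inequality for arbitrary overlapping groups of degrees of freedom follows.

**Introduction:** A light beam carries polarization, spatial and temporal degrees of freedom (DoFs), and their coherences cannot be chosen independently. For a pure field with three two-level DoFs, Qian, Wadood, Vamivakas and Eberly [1] derived and tested the restriction

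$$\mathcal S_a+\mathcal S_b-\mathcal S_c\le1 \tag{1}$$

on the three degrees of polarization, and used its slack to quantify three-party coherence. In quantum language, (1) is the polygon inequality of Higuchi, Sudbery and Szulc [2].

The pure-state problem is well developed. Written in terms of largest eigenvalues, (1) holds in all dimensions [3,4]. Together with the trivial bounds, it is sufficient when the three dimensions are equal [5]. Klyachko [3] described all restrictions on the full local spectra, and Morelli [6] recently gave explicit dimension-free families of them.

Much less is known for partially coherent fields, where the relevant reduced matrices overlap [7,8]. Huber and Wyderka [9] gave a semidefinite hierarchy that refutes incompatible spectra. Morelli and Huber [10] found the convex hull of the linear entropies of three systems, but not the nonconvex set itself. Dimension-dependent comparisons between the spectral norms of tensor unfoldings appear in [11]. To our knowledge, none of these works gives the joint range of the largest eigenvalues for mixed states.

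Here we obtain that range for every rank. The main tool is the periodic Schur decomposition [12], which turns the overlap problem into a scalar inequality that can be solved exactly.

**Tensor structure of partially coherent fields:** Let $a,b,c$ be the vector spaces of the three DoFs. Their dimensions are finite but arbitrary. Infinite mode sets follow by truncation, since all quantities below are continuous. A field of coherence rank at most $k$ is a mixture of $k$ pure fields. Its unit-trace coherence matrix, and a purification on a fourth space $d$, are

$$\mathcal W=\sum_{s=1}^k|E_s\rangle\langle E_s|,\qquad |\psi\rangle=\sum_{s=1}^k|E_s\rangle|s\rangle_d . \tag{2}$$

The same expressions describe a three-party quantum state.

**Multiple two-party coherences:** Without purity the one-party matrices are unrestricted, because any three of them can be multiplied together. The restrictions lie in the two-party matrices. With $\|\cdot\|$ the operator norm, define

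$$\lambda_a=\|\mathcal W_{bc}\|,\qquad \lambda_b=\|\mathcal W_{ac}\|,\qquad \lambda_c=\|\mathcal W_{ab}\|. \tag{3}$$

Thus $\lambda_a$ is the largest fraction of the power that a single-mode filter on $b$ and $c$ can transmit. Equivalently, $\sqrt{\lambda_a}$ is the largest Schmidt coefficient of $|\psi\rangle$ across the cut $ad|bc$.

For a pure field, $\mathcal W_{bc}$ and $\mathcal W_a$ have the same nonzero eigenvalues. Two-level DoFs then have $\mathcal S_a=2\lambda_a-1$, and (1) reads

$$\lambda_a+\lambda_b-\lambda_c\le1. \tag{4}$$

**Coherence restrictions:** Relation (4) is trivial unless $\lambda_c$ is the smallest of the three, so we label the DoFs to have $1\ge\lambda_a\ge\lambda_b\ge\lambda_c>0$. Put

$$\alpha=\sqrt{\lambda_a/\lambda_c}-1,\qquad \beta=\sqrt{\lambda_b/\lambda_c}-1,\qquad \min\{\alpha+\beta,\,k-1\}=m+\theta, \tag{5}$$

where $m$ is an integer and $0\le\theta<1$. The value $k=\infty$ is allowed. With $z_+=\max\{z,0\}$, define the piecewise quadratic function

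$$F_k(\alpha,\beta)=\min_{0\le t\le1}\Big[2\beta t+\tfrac m2(1-t)^2+\tfrac12(\theta-t)_+^2\Big]. \tag{6}$$

Our main result is the following.

*Theorem. Every field of coherence rank at most $k$ satisfies*

$$\lambda_a+\lambda_b-\lambda_c\;\le\;1+\lambda_c\,F_k(\alpha,\beta). \tag{7}$$

*So does a field of any rank, if one of its DoFs has at most $k$ modes. Conversely, every ordered triple satisfying (7) is a limit of triples of fields of rank at most $k$.*

The two directions are proved in Appendices A and B. Since $F_1=0$, the theorem contains (1) and its higher-dimensional form (4). The case $k=2$ applies to every paraxial beam in which polarization is one of the DoFs, whatever its rank. Here

$$F_2=\begin{cases}2\alpha\beta, & \alpha+\beta\le1,\\ 2\beta(1-\beta), & \alpha+\beta\ge1,\ \beta\le\frac12,\\ \frac12, & \beta\ge\frac12 .\end{cases} \tag{8}$$

Two simple bounds follow from (6). For the first, take $t=0$. For the second, take $t=(\alpha-\beta)/(\alpha+\beta)$ and use $(\theta-t)_+^2\le\theta(1-t)^2$. This gives

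$$F_k\le\frac{m+\theta^2}{2}\le\frac{k-1}{2},\qquad F_k\le\frac{2\alpha\beta}{\alpha+\beta}\quad(\alpha+\beta>0). \tag{9}$$

Geometrically, the $k=1$ region in the unit cube of $(\lambda_a,\lambda_b,\lambda_c)$ consists of two tetrahedra with a common base. For $k\ge2$ the three faces meeting at $(1,1,1)$ bulge outward, while their edges stay fixed. The height of the bulge is bounded independently of rank and dimension:

$$\lambda_a+\lambda_b-\lambda_c\le\tfrac76 . \tag{10}$$

The theorem also restricts fields with more DoFs. For any group $I$ of DoFs, let $\vartheta(I)=\arccos\sqrt{\|\mathcal W_I\|}$. Then, for all pure or mixed fields and arbitrary overlapping groups,

$$\vartheta(I_1\triangle\cdots\triangle I_N)\le\vartheta(I_1)+\cdots+\vartheta(I_N), \tag{11}$$

where $\triangle$ is the symmetric difference. Relations (10) and (11) are derived in Appendix C.

It follows from (11) that $(1-\|\mathcal W_I\|)^\gamma$ obeys the same polygon inequality for $0<\gamma\le\frac12$. Case (3) below shows that no larger exponent works. For disjoint groups the exponent can be as large as 1 [13,14], and the linear entropy permits exponent 1 even for overlapping groups [15].

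**Three-party coherence and extremal fields:** The slack of (7),

$$\mathbb C^{(k)}_{abc}=2\,[\,1+\lambda_c+\lambda_cF_k-\lambda_a-\lambda_b\,]\ge0, \tag{12}$$

equals the three-party coherence of [1] for pure two-level fields. Without the term $F_k$ it could be as low as $-1/3$. We make no claim that (12) is an entanglement monotone.

An explicit family of extremal fields is given by the asymmetric cloning states [16],

$$|\psi\rangle\propto u\,|\Phi\rangle_{ad}|\Phi\rangle_{bc}+v\,|\Phi\rangle_{ac}|\Phi\rangle_{bd},\qquad |\Phi\rangle=\sum_{i=1}^k|ii\rangle, \tag{13}$$

with $u\ge v\ge0$ and $u+v=1$. The calculation in Appendix B gives

$$\alpha=(k-1)u,\qquad \beta=(k-1)v,\qquad 1/\lambda_c=k+k(k-1)(u^2+v^2). \tag{14}$$

These values saturate (7) and the last bound in (9). Three cases are instructive.

(1) Take $u=v$. Then $\lambda_a+\lambda_b-\lambda_c=1+\frac{k-1}2\lambda_c$, so the allowed region grows strictly with $k$. A value above this bound shows that the coherence rank and all three mode numbers exceed $k$.

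(2) Take $u=v$ and $k=2$. The field is the equal mixture of

$$\frac{2|000\rangle+|011\rangle+|101\rangle}{\sqrt6}\quad\text{and}\quad\frac{2|111\rangle+|100\rangle+|010\rangle}{\sqrt6}.$$

Each component saturates (1). The mixture has $(\lambda_a,\lambda_b,\lambda_c)=(\frac34,\frac34,\frac13)$ and saturates (10).

(3) Take $k=2$ and $v\to0$. Then $1-\lambda_a\sim3v^2/4$, while $\lambda_b-\lambda_c\sim v/2$ and $\lambda_c\to\frac14$. Hence $(1-\lambda_c)^\gamma>(1-\lambda_a)^\gamma+(1-\lambda_b)^\gamma$ for small $v$ whenever $\gamma>\frac12$.

**Summary and discussion:** The tetrahedral restriction is the rank-one member of the sequence (7), each member of which is exact. The sequence yields the optimal constant $7/6$, a test of coherence rank, and a polygon law for overlapping groups.

The converse part of the theorem allows the three DoFs as many modes as needed. If their mode numbers are fixed, (7) remains valid but need not be the only restriction. We have treated the largest eigenvalues only, and the joint range of the full spectra remains open. No experiment is reported here, although case (2) requires only three two-level DoFs.

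**Appendix A - Proof of the Coherence Restriction:** We first reduce the problem to scalars, then bound the scalar expression, and finally choose the free parameters. We write $\|\cdot\|_2$ for the Euclidean or Frobenius norm.

*Step 1: triangular bases.* Under either hypothesis of the theorem, one of $a,b,c,d$ has dimension at most $k$. Put $T=\psi/\sqrt{\lambda_c}$ and

$$\Delta=\frac{\lambda_a+\lambda_b-\lambda_c-1}{\lambda_c}=(1+\alpha)^2+(1+\beta)^2-1-\|T\|_2^2 .$$

We must show that $\Delta\le F_k$.

The leading Schmidt terms across $ad|bc$ and $bd|ac$ give unit vectors

$$G_{i_ai_bi_ci_d}=M_{i_ai_d}M'_{i_bi_c},\qquad H_{i_ai_bi_ci_d}=N_{i_bi_d}N'_{i_ai_c},$$

with $\langle G|T\rangle=1+\alpha$ and $\langle H|T\rangle=1+\beta$. The four matrices have unit Frobenius norm. Pad the four spaces with zeros to a common dimension.

The periodic Schur decomposition [12] states that, for complex square matrices $X_1,\dots,X_4$ of equal size, there are unitaries $Q_1,\dots,Q_4$ making every $Q_sX_sQ_{s+1}^\dagger$ upper triangular, with $Q_5=Q_1$. Local changes of basis act in exactly this way on $M,N^\dagger,M',N'^\dagger$. We may therefore assume that these four matrices are upper triangular.

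Then $G$ is supported on $i_a\le i_d,\ i_b\le i_c$, and $H$ is supported on $i_d\le i_b,\ i_c\le i_a$. The two supports meet only where all four indices are equal. With $\gamma_i=M_{ii}M'_{ii}$ and $\eta_i=N_{ii}N'_{ii}$, it follows that

$$\langle H|G\rangle=\sum_i\gamma_i\eta_i^*,\qquad \sum_i|\gamma_i|\le1,\qquad \sum_i|\eta_i|\le1,$$

where the two bounds are the Schwarz inequality. The numbers $\gamma_i\eta_i^*$ are the eigenvalues of $MN^\dagger M'N'^\dagger$, whose rank is at most $k$. So at most $k$ of them are nonzero.

Keep only the indices with $\mathrm{Re}\,\gamma_i\eta_i^*>0$, and let $\varphi_i\in(-\frac\pi2,\frac\pi2)$ be the phase of $\gamma_i\eta_i^*$. For parameters $\mu,\nu\ge0$ define

$$g_i=\mu|\gamma_i|\sqrt{\cos\varphi_i},\qquad h_i=\nu|\eta_i|\sqrt{\cos\varphi_i},\qquad s_{ij}=\sqrt{g_ig_j}+\sqrt{h_ih_j}.$$

These satisfy

$$\sum g_i\le\mu,\qquad \sum h_i\le\nu,\qquad \mu\nu\,\mathrm{Re}\langle H|G\rangle\le\sum g_ih_i. \tag{15}$$

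Now regard each tensor as a matrix with rows $(i_a,i_b)$ and columns $(i_d,i_c)$, so that $\|T\|=1$. For $i<j$, the submatrix of $\mu G+\nu H$ on the rows and columns $(i,j),(j,i)$ is

$$B_{ij}=\begin{pmatrix}\mu M_{ii}M'_{jj}&\nu N_{jj}N'_{ii}\\ \nu N_{ii}N'_{jj}&\mu M_{jj}M'_{ii}\end{pmatrix}.$$

For $i=j$ it is the scalar $B_{ii}=\mu\gamma_i+\nu\eta_i$.

Replace both diagonal entries of $B_{ij}$ by $\mu\sqrt{\gamma_i\gamma_j}$, and both off-diagonal entries by $\nu\sqrt{\eta_i\eta_j}$. This preserves the determinant and does not increase the Frobenius norm. It therefore does not increase the operator norm of a $2\times2$ matrix. The new eigenvalues are $\mu\sqrt{\gamma_i\gamma_j}\pm\nu\sqrt{\eta_i\eta_j}$, so

$$\|B_{ij}\|^2\ge\mu^2|\gamma_i\gamma_j|+\nu^2|\eta_i\eta_j|+2\mu\nu\sqrt{|\gamma_i\gamma_j\eta_i\eta_j|}\,\cos\frac{\varphi_i+\varphi_j}2\ \ge\ s_{ij}^2 .$$

The last step uses $\sqrt{\cos\varphi_i\cos\varphi_j}\le\cos\frac{\varphi_i+\varphi_j}2\le1$. The same bound holds directly for $i=j$.

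These submatrices occupy disjoint entries, and every submatrix of $T$ has norm at most 1. Hence

$$\|\mu G+\nu H-T\|_2^2\ge\sum_{i\le j}(s_{ij}-1)_+^2 .$$

Expanding the left side and using (15) gives

$$1+\Delta\le(1+\alpha-\mu)^2+(1+\beta-\nu)^2+\Psi,\qquad \Psi=2\sum_ig_ih_i-\sum_{i\le j}(s_{ij}-1)_+^2 . \tag{16}$$

*Step 2: a scalar inequality.* Let $\ell\ge1$ be an integer. Suppose that either $\sum(g_i+h_i)\le\ell$ or there are at most $\ell-1$ indices. We claim that, for $0\le t\le1$,

$$\Psi\le2t\sum_ih_i+\frac\ell2(1-t)^2 . \tag{17}$$

Put $w=1-t$ and $z_i=2h_i(g_i-t)-(s_{ii}-1)_+^2$, where $s_{ii}=g_i+h_i$. Then

$$\Psi-2t\sum h_i=\sum z_i-\sum_{i<j}(s_{ij}-1)_+^2 .$$

Call an index *heavy* if $s_{ii}>1$ and $z_i>w^2/2$, and *light* otherwise. We discard all subtracted pair terms that involve a light index.

For a heavy index, put $e_i=g_i-1+w/2$ and $f_i=h_i-w/2$. Then $e_i+f_i=s_{ii}-1$ and

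$$z_i=w^2-(g_i-1)^2-(h_i-w)^2=\tfrac12w^2+w(e_i+f_i)-e_i^2-f_i^2 . \tag{18}$$

The first form shows that $w>0$ and $g_i,h_i>(1-1/\sqrt2)\,w>w/4$. For two heavy indices this implies

$$s_{ii}+s_{jj}-2s_{ij}=(\sqrt{g_i}-\sqrt{g_j})^2+(\sqrt{h_i}-\sqrt{h_j})^2\le\frac{D_{ij}}w,$$

where $D_{ij}=(e_i-e_j)^2+(f_i-f_j)^2$.

Suppose there are $r\ge1$ heavy indices. In the following sums only these indices appear. Put $\xi=\sum(s_{ii}-1)>0$ and $\zeta=\min\{\xi,w\}$. Summing the elementary bound $(s-1)_+^2\ge2(\zeta/r)(s-1)-(\zeta/r)^2$ over pairs, and using $\zeta\le w$, gives

$$\sum_{i<j}(s_{ij}-1)_+^2\ge\frac{r-1}r\Big(\zeta\xi-\frac{\zeta^2}2\Big)-\frac1r\sum_{i<j}D_{ij}.$$

On the other hand,

$$\sum_i(e_i^2+f_i^2)-\frac1r\sum_{i<j}D_{ij}=\frac{(\sum e_i)^2+(\sum f_i)^2}r\ge\frac{\xi^2}{2r}\ge\frac1r\Big(\zeta\xi-\frac{\zeta^2}2\Big).$$

Add these two estimates and use (18). The total heavy contribution is at most

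$$\frac r2w^2+w\xi-\zeta\xi+\frac{\zeta^2}2=\frac{r+1}2w^2-\frac12(w-\xi)_+^2 . \tag{19}$$

This bound also holds when $r=0$ and $\xi=0$.

For a light index, put $u_i=\min\{s_{ii},1\}$ and $\omega(u)=\frac12(u-t)_+^2$. Then $z_i\le\omega(u_i)$. For $s_{ii}\le1$ this is the arithmetic-geometric mean inequality, and for $s_{ii}>1$ it is the definition of a light index.

If there are at most $\ell-1$ indices, the light ones contribute at most $(\ell-r-1)w^2/2$. Adding (19) proves (17).

In the other case, $\sum u_i\le\ell-r-\xi$, and $\ell-r$ is an integer that is at least 1. The function $\omega$ is convex and nondecreasing, with $\omega(0)=0$. The sum $\sum\omega(u_i)$ is therefore largest when the available total is packed into as many ones as possible:

$$\sum\omega(u_i)\le(\ell-r-1)\,\omega(1)+\omega\big((1-\xi)_+\big)=\frac{\ell-r-1}2w^2+\frac12(w-\xi)_+^2 .$$

Adding (19) again proves (17).

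*Step 3: choice of parameters.* Given $t\in[0,1]$, put

$$y=\tfrac12(\theta-t)_+,\qquad \mu=1+\alpha-y,\qquad \nu=1+\beta-t-y,\qquad \ell=m+2 .$$

Both $\mu$ and $\nu$ are nonnegative, because $t+y\le1$. If $\alpha+\beta<k-1$, then

$$\mu+\nu=m+2+\theta-t-(\theta-t)_+\le\ell .$$

Otherwise $m=k-1$, and there are at most $k=\ell-1$ indices. So (17) applies in both cases, and (15) and (16) give

$$1+\Delta\le y^2+(t+y)^2+2t\nu+\frac{m+2}2(1-t)^2=1+2\beta t+\frac m2(1-t)^2+2y^2 .$$

Minimizing over $t$ proves (7). ∎

**Appendix B - Proof of Attainability:** Let an ordered triple satisfy (7), and let $t$ minimize (6). Put

$$v=\tfrac12(1-t),\qquad u=1-v,\qquad y=\tfrac12(\theta-t)_+ .$$

Set $x=t+y$ if $y>0$, in which case $x+y=\theta$. Set $x=0$ otherwise. Finally, let $\alpha_0=mu+x$ and $\beta_0=mv+y$.

The derivative of the bracket in (6) is $2(\beta-\beta_0)$, and $\beta_0=0$ at $t=1$. Minimality therefore gives $\beta_0\le\beta$, with equality unless $t=0$. If $\beta_0=\beta$, then $\alpha_0\le m+\theta-\beta\le\alpha$. If $t=0$, then $\alpha_0=\beta_0\le\beta\le\alpha$. In both cases

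$$\alpha_0\le\alpha,\qquad \beta_0\le\beta,\qquad F_k=2t\beta_0+2mv^2+2y^2=2muv+2xy . \tag{20}$$

Let $U$ and $V$ be matrices of size $m+1$ with unit diagonal, and with all off-diagonal entries equal to $u$ and $v$ respectively. If $y>0$, then $m+2\le k$, and we border both matrices symmetrically with one more row and column. The new diagonal entry is $\theta$, and the new off-diagonal entries of $U$ and $V$ are respectively

$$p=\sqrt{\frac{x(1+mu-y)}{m+1}},\qquad q=\sqrt{\frac{y(1+mv-x)}{m+1}} .$$

The Schwarz inequality gives $(p+q)^2\le\theta(m+2-\theta)/(m+1)\le1$. Thus $U_{ij}+V_{ij}\le1$ for all $i\ne j$.

The largest eigenvalue of $U$ is $1+mu+x$, and any others equal $1-u$ or $y$. So $\|U\|=1+\alpha_0$, and likewise $\|V\|=1+\beta_0$. With the spaces in the order $a,b,c,d$, define

$$|T_0\rangle=\sum_iU_{ii}|iiii\rangle+\sum_{i\ne j}\big(U_{ij}|ijji\rangle+V_{ij}|ijij\rangle\big).$$

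Across $ad|bc$, this tensor is the direct sum of $U$ and the scalars $V_{ij}\le1$ with $i\ne j$. Across $ac|bd$ the roles of $U$ and $V$ are exchanged. Across $ab|cd$ its singular values are $U_{ii}$ and $|U_{ij}\pm V_{ij}|$. The three operator norms are therefore $1+\alpha_0$, $1+\beta_0$ and $1$. Summing the squared entries and using (20) gives

$$\|T_0\|_2^2=(1+\alpha_0)^2+(1+\beta_0)^2-1-F_k . \tag{21}$$

For $m=k-1$ this tensor is (13), which verifies (14).

We now spread the remaining weight over many new modes, a device also used in [10]. Let $|\phi\rangle_{ad}$ and $|\chi\rangle_{bd}$ be leading Schmidt vectors of $T_0$ across $ad|bc$ and $bd|ac$. Let $\Phi_n$ and $\Gamma_n$ be normalized maximally entangled and GHZ states on $n$ modes. Define

$$|T_n\rangle=|T_0\rangle+\delta_a|\phi\rangle_{ad}|\Phi_n\rangle_{bc}+\delta_b|\chi\rangle_{bd}|\Phi_n\rangle_{ac}+\delta\,|\Gamma_n\rangle_{abc}|1\rangle_d ,$$

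where each $\Phi_n$ and $\Gamma_n$ occupies its own new modes, and

$$\delta_a^2=(1+\alpha)^2-(1+\alpha_0)^2,\qquad \delta_b^2=(1+\beta)^2-(1+\beta_0)^2,\qquad \delta^2=F_k-\Delta .$$

These three numbers are nonnegative by (20) and (7). The four terms are orthogonal, so (21) gives $\|T_n\|_2^2=1/\lambda_c$.

Across $ad|bc$, the first two terms together have operator norm $1+\alpha$, and the other two have norm $O(n^{-1/2})$. The cut $bd|ac$ is analogous. Across $ab|cd$, all three added terms have norm $O(n^{-1/2})$. Hence the coherences of the unit vector $\sqrt{\lambda_c}\,|T_n\rangle$ tend to $(\lambda_a,\lambda_b,\lambda_c)$. No modes were added to $d$, so the field has rank at most $k$. ∎

**Appendix C - Proof of Relations (10) and (11):** Take $k=\infty$. By (7) and (9), $\Delta\le(m+\theta^2)/2$. Consequently

$$\frac1{\lambda_c}=(1+\alpha)^2+(1+\beta)^2-1-\Delta\ \ge\ \frac{(m+\theta+2)^2-2-(m+\theta^2)}2 .$$

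The function $(m+\theta+2)^2-2-7(m+\theta^2)$ is concave in $\theta$. Its values at $\theta=0$ and $\theta=1$ are $(m-1)(m-2)$ and $m(m-1)$, both nonnegative for integer $m$. Thus $1/\lambda_c\ge3(m+\theta^2)\ge6\Delta$, which is (10).

For (11), it suffices by induction to treat two groups $I$ and $J$. Regard $I\setminus J$, $J\setminus I$ and $I\cap J$ as three DoFs. Their two-party matrices are $\mathcal W_I$, $\mathcal W_J$ and $\mathcal W_{I\triangle J}$.

Let $A\ge B\ge C$ be the square roots of the three coherences, and put $C_0=\cos(\arccos A+\arccos B)$. All three triangle inequalities follow once $C\ge C_0$. Suppose instead that $C<C_0$. Since $C_0\le AB$,

$$C(2AB-C)<C_0(2AB-C_0)=A^2+B^2-1\le AB(A+B-1). \tag{22}$$

In the last step the difference of the two sides is $(1-A)(1-B)(1+A+B)$. Comparing the two ends of (22) gives $AB-C^2<AB(A+B-2C)$. Now (7) and the last bound in (9) yield

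$$A^2+B^2+C^2-1\le2C\,\frac{AB-C^2}{A+B-2C}<2ABC .$$

This contradicts the first inequality in (22), and (11) follows. ∎
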